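\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tht}{t_{\mathrm{ht}}}
\newcommand{\thyp}{t_{\mathrm{hyp}}}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}

\begin{document}

\title{Uncertainty Quantification for Non-Reversible Markov Processes via Confinement Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Markov model is replaced by an uncertain alternative, the bias of a time average can be bounded in terms of the relative entropy rate. The usual constants come from Poincar\'e and $\log$-Sobolev inequalities, which ignore the antisymmetric part of the generator. We determine the optimal constants, up to universal factors, for every stationary Markov process and for a scale of tail classes ranging from bounded to sub-exponential observables. They are given by a single profile, which records how long the process can stay in a set of given measure. No reversibility, irreducibility or spectral gap is assumed. We also prove a non-reversible form of Gross's theorem: the $\log$-Sobolev type bias bound, hypercontractivity of the time-averaged semigroup, and a single-time confinement estimate are quantitatively equivalent. The steady-state constants agree with the finite-time ones up to a mean hitting time. As a by-product, we identify the optimal constant in Hoeffding's inequality for an arbitrary Markov chain, again up to a universal factor.

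\medskip\noindent
{\bf Keywords:} uncertainty quantification, non-reversible Markov process, relative entropy, hitting time, hypercontractivity, Hoeffding inequality

\noindent
{\bf MSC:} 60J25, 47D07, 60F10, 60E15
\end{abstract}

\section{Introduction}

Let $(X_t,P)$ be a stationary Markov process with invariant measure $\mu$, which we use as a baseline model. The true dynamics $\widetilde P$ are unknown and need not be Markov. We only know the size of the path-space relative entropy per unit time, $\eta=T^{-1}R(\widetilde P_T\|P_T)$. The uncertainty quantification (UQ) problem is to control the bias
\begin{equation}\label{eq:bias}
\widetilde E\left[\frac1T\int_0^Tf(X_t)\,dt\right]-\mu[f]
\end{equation}
in terms of $\eta$, uniformly in $T$.

Building on \cite{DKPP}, Birrell and Rey-Bellet \cite{BRB} bounded (\ref{eq:bias}) using Poincar\'e, $\log$-Sobolev and $F$-Sobolev inequalities for the baseline. For reversible processes, inequalities of this kind are the right conditions \cite{Wu,GLWY}. As is pointed out in \cite{BRB}, however, they involve only the symmetric part of the generator. For kinetic Langevin dynamics, for example, that part has no spectral gap at all.

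Several sufficient conditions are known for non-reversible processes. They include modified Poincar\'e inequalities \cite{BRB2}, pseudo-spectral gaps \cite{Paulin}, drift conditions \cite{KM05,DG,HLMV} and hypercontractivity \cite{DS,Wang,LiLu}. One case is understood sharply: the bound for bounded $f$ in terms of $\operatorname{Var}_\mu[f]$ is governed by the singular value gap of the generator \cite{Chatterjee,HuangLi,Xu,Zhu}. To our knowledge, no necessary and sufficient condition with the correct constant was available for the Hoeffding-type bound, for unbounded observables, or for the $\log$-Sobolev type bound. This paper gives such conditions for all Markov processes.

\subsection{Summary of Results}

Let $S(B,t)$ be the probability that the stationary process stays in the set $B$ during $[0,t]$. For real $k\ge1$ define the \emph{confinement profile}
\begin{equation}\label{eq:profile}
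t_k=\inf\left\{t>0:\ S(B,t)\le2^{-5k/4}\ \text{ whenever }\mu(B)\le2^{-k}\right\}.
\end{equation}
Throughout, $C$ and $c$ denote positive universal constants, and $a\asymp b$ means $cb\le a\le Cb$. We prove the following.

\begin{enumerate}
\item (Theorem \ref{thm:main}.) Consider observables with $\mu(|f|>w(k))\le2^{-k}$ for all $k$. The choices $w(k)=1,\sqrt k,k$ give bounded, sub-Gaussian and sub-exponential observables. The best constant $\tau_w$ in the bound $|\text{bias}|\le\sqrt{\tau\eta}+\tau\eta$ satisfies
\begin{equation}\label{eq:summary}
\tau_w\asymp\sup_{k\ge1}\frac{w(k)\,t_k}{k}.
\end{equation}
The same quantity is the optimal constant in the corresponding concentration inequality.

\item (Theorem \ref{thm:entropy}.) Let $\bar\nu_T$ be the time-averaged law of the alternative, and let $\cP_t$ be the baseline semigroup. The best constants $\beta$ in the following three statements are comparable:
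\begin{gather*}
R(\bar\nu_T\|\mu)\le\beta\eta\ \text{ for all alternatives},\qquad
\Big\|\frac1\beta\int_\beta^{2\beta}\cP_r\,dr\Big\|_{L^2\to L^4}\le1,\\
S(B,\beta)\le\mu(B)^{5/4}\ \text{ for all $B$ with }\mu(B)\le1/2.
\end{gather*}
In the reversible case, the first statement amounts to the $\log$-Sobolev inequality.

\item (Theorem \ref{thm:steady}.) Let $\tau_w^\infty$ be the best constant in the limit $T\to\infty$, and let $\thit$ be the largest stationary mean exit time from a set of measure at most $1/2$. Then $\tau_w\asymp\tau_w^\infty+\thit$, and likewise for $\beta$.
\end{enumerate}

The lower bound in (\ref{eq:summary}) comes from conditioning the baseline to stay in a set. The content of the result is that, for the purpose of determining $\tau_w$, no other alternative is worse by more than a universal factor. The theorems are uniform over a class of observables. They do not identify the best constant for one fixed $f$, and we make no attempt to optimize the universal factors.

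The closest earlier work concerns mixing times. For reversible chains, Poincar\'e and $\log$-Sobolev constants are determined by the Dirichlet eigenvalues of sets \cite{GMT,HP}. Hermon and Peres \cite[Section 3.2]{HP} introduced the condition $S(B,t)\le\mu(B)^{5/4}$ and asked whether it determines the $\log$-Sobolev constant of a finite reversible chain. Hermon \cite{Hermon} later characterized the relaxation time and the spectral profile of such chains by stationary mean hitting times, and obtained a non-reversible version for a generalized relaxation time. Theorem \ref{thm:entropy} contains a positive answer to the question in \cite{HP}. In view of \cite{Hermon}, what we claim as new is the result without reversibility. There, Dirichlet eigenvalues no longer suffice (Section \ref{ex:corridor}).

Section \ref{sec:UQ} sets up the problem and proves the lower bounds. Section \ref{sec:Kac} bounds the Feynman-Kac semigroup, using a maximum principle in place of the Dirichlet form. Section \ref{sec:bounds} contains the main theorems and examples, and Section \ref{sec:discrete} treats discrete time.

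\section{Uncertainty Quantification for Markov Processes}\label{sec:UQ}

\subsection{UQ via Variational Principles}

\begin{assumption}
$(\Omega,\mathcal F,\mathcal F_t,X_t,P^x)$ is a time-homogeneous c\`adl\`ag Markov family on a Polish space $\mathcal X$, with invariant probability measure $\mu$.
\end{assumption}

Nothing else is assumed. We write $P$ and $E$ for the law and expectation of the process started from $\mu$, and $P_T$ for the restriction of $P$ to $\mathcal F_T$. Sets and functions are measurable, functions are real, and inequalities between functions hold $\mu$-a.e. We use $\|\cdot\|_p$ for the $L^p(\mu)$ norm and set $\widehat f=f-\mu[f]$.

Let $(A,D(A))$ be the generator of the semigroup $\cP_t$ on $L^2(\mu)$. For bounded $V$, the Feynman-Kac operators
\[
\cP_t^Vg(x)=E^x\Big[g(X_t)\,e^{\int_0^tV(X_s)ds}\Big]
\]
form a strongly continuous semigroup on $L^2(\mu)$ with generator $(A+V,D(A))$; see \cite{Wu,BRB}. Put $Z_V(T)=\mu[\cP_T^V1]$.

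An \emph{alternative} is a time $T>0$ together with a probability measure $\widetilde P$ on $\mathcal F_T$ such that $\eta=T^{-1}R(\widetilde P\|P_T)$ is finite. Here $R$ denotes relative entropy. We write $\nu_t$ for the law of $X_t$ under $\widetilde P$ and set $\bar\nu_T=T^{-1}\int_0^T\nu_t\,dt$. The bias (\ref{eq:bias}) is then $\bar\nu_T[\widehat f\,]$.

We use both forms of the Gibbs variational principle \cite[Section 1.4]{DE}. The first is $R(\nu\|\mu)=\sup_g\{\nu[g]-\log\mu[e^g]\}$, with $g$ bounded. The second gives, for bounded $V$,
\begin{equation}\label{eq:gibbs}
\bar\nu_T[V]\le\frac1T\log Z_V(T)+\eta,
\end{equation}
with equality when $d\widetilde P/dP_T$ is proportional to $\exp\int_0^TV(X_s)ds$.

\begin{definition}
A \emph{tail function} is a nondecreasing $w:[1,\infty)\to[1,\infty)$ such that $w(1)=1$ and $w(k)/k$ is nonincreasing. Its class of observables is
\[
\cC_w=\{f:\ \mu(|f|>w(k))\le2^{-k}\text{ for all }k\ge1\}.
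\]
Let $\tau_w$ be the infimum of all $\tau>0$ such that
\begin{equation}\label{eq:UQ}
|\bar\nu_T[f]-\mu[f]|\le\sqrt{\tau\eta}+\tau\eta
\end{equation}
for all $f\in\cC_w$ and all alternatives. Let $\beta_*$ be the infimum of all $\beta>0$ such that $R(\bar\nu_T\|\mu)\le\beta\eta$ for all alternatives.
\end{definition}

Since $w(k)\le k$, every $f\in\cC_w$ satisfies $\mu[|f|]\le2$. Hence $\widehat f/3\in\cC_w$. For the same reason, $\|\widehat f\|_6\le C$, and $\log\mu[e^{\lambda\widehat f}]\le C\lambda^2$ for $|\lambda|\le c$.

\subsection{Confinement Gives Lower Bounds}

The precise definition of the confinement probability is
\[
S(B,t)=P(\Omega_t(B)),\qquad\Omega_t(B)=\Big\{\int_0^t1_{B^c}(X_s)\,ds=0\Big\}.
\]
It is nonincreasing in $t$, and $S(B,t)\le\mu(B)$ for $t>0$. With $t_k$ as in \req{eq:profile}, define
\[
h_w=\sup_{k\ge1}\frac{w(k)t_k}{k},\qquad
\tht=\sup_{k\ge1}t_k,\qquad
\thit=\sup_{\mu(B)\le1/2}\int_0^\infty S(B,t)\,dt.
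\]
Thus $\tht$ is $h_w$ for $w(k)=k$. It is also the infimum of the times $t$ at which $S(B,t)\le\mu(B)^{5/4}$ for all $B$ with $\mu(B)\le1/2$.

\begin{lemma}\label{lem:lower}
If $\tau>\tau_w$, $k\ge1$ and $\mu(B)\le2^{-k}$, then
\begin{equation}\label{eq:surv}
S(B,t)\le e^{-t\,w(k)/(8\tau)}\qquad\text{for all }t>0.
\end{equation}
If $\beta>\beta_*$, then $S(B,t)\le\mu(B)^{t/\beta}$ for all $B$ and $t>0$. In particular, $h_w\le7\tau_w$, $\thit\le8\tau_w$ and $\tht\le\frac54\beta_*$.
\end{lemma}
\begin{proof}
We may assume $S(B,t)>0$. Take $T=t$ and $\widetilde P=P(\,\cdot\,|\,\Omega_t(B))$. Then $\eta=-t^{-1}\log S(B,t)$ and $\bar\nu_T(B)=1$.

The observable $w(k)1_B$ lies in $\cC_w$ and has bias at least $w(k)/2$. Since $w(k)\ge1$, \req{eq:UQ} forces $\tau\eta\ge w(k)/8$, which is \req{eq:surv}. The second claim follows from $R(\bar\nu_T\|\mu)\ge-\log\mu(B)$.
\end{proof}

\section{Bounding the Feynman-Kac Semigroup}\label{sec:Kac}

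\subsection{Killed Semigroups}

Let $\cP_t^{W,B}g(x)=E^x[g(X_t)e^{\int_0^tW(X_s)ds}1_{\Omega_t(B)}]$, and write $\cP_t^B$ when $W=0$. By dominated convergence, $\cP_t^{W,B}g$ is the limit of $\cP_t^{W-M1_{B^c}}g$ as $M\to\infty$.

\begin{lemma}[Maximum principles]\label{lem:max}
\leavevmode
\begin{enumerate}
\item[(a)] Let $v\in D(A)$ and $B=\{v>0\}$. Let $W$ be bounded and $0\le g\in L^2(\mu)$. If $-(A+W)v\le g$ on $B$, then
\[
v_+\le\cP_t^{W,B}v_++\int_0^t\cP_r^{W,B}g\,dr.
\]
\item[(b)] Let $g\ge0$ be bounded and $s\ge0$. If $\cP_rg\le s$ on $B^c$ for all $0\le r\le t$, then $\cP_tg\le s+\cP_t^Bg$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $W_M=W-M1_{B^c}$. Since $1_{B^c}v\le0$,
\[
v=\cP_t^{W_M}v-\int_0^t\cP_r^{W_M}(A+W_M)v\,dr
\le\cP_t^{W_M}v_++\int_0^t\cP_r^{W_M}\big[g+1_{B^c}|(A+W)v|\big]dr.
\]
Let $M\to\infty$. The term containing $1_{B^c}$ vanishes in the limit, because $1_{\Omega_r(B)}1_{B^c}(X_r)=0$ for a.e.\ $r$ on every path. The remaining right-hand side is nonnegative, so it also bounds $v_+$.

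(b) Put $W_M=-M1_{B^c}$. Duhamel's formula gives
\[
\cP_tg-\cP_t^{W_M}g=\int_0^t\cP_r^{W_M}[M1_{B^c}\cP_{t-r}g]\,dr\le s\,(1-\cP_t^{W_M}1)\le s.
\]
Now let $M\to\infty$.
\end{proof}

\subsection{Two A Priori Estimates}

In this subsection we assume $h_w<1$. This implies
\begin{equation}\label{eq:H}
S\big(B,k/w(k)\big)\le2^{-5k/4}\qquad\text{whenever }k\ge1,\ \mu(B)\le2^{-k}.
\end{equation}

The first estimate takes the place of the Poincar\'e inequality. Its proof is a rearrangement argument in the style of Talenti \cite{Talenti}. For $0<a<1$, let $u^\downarrow(a)=\inf\{s:\mu(u>s)\le a\}$.

\begin{lemma}\label{lem:linear}
Assume $h_w<1$. Then $\|u-\mu[u]\|_{4/3}\le C\|Au\|_{3/2}$ for all $u\in D(A)$.
\end{lemma}
\begin{proof}
Let $g=|Au|$. Fix $a=2^{-k}\le1/2$, and put $s=u^\downarrow(a)$ and $B=\{u>s\}$. Then $\mu(B)\le a$, and \req{eq:H} gives $S(B,k)\le a^{5/4}\le0.85\,a$.

Apply Lemma \ref{lem:max}(a) to $v=u-s$ with $W=0$ and $t=k$, and integrate against $\mu$:
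\[
\int_0^a(u^\downarrow(r)-s)\,dr\le E[v_+(X_k)1_{\Omega_k(B)}]+\int_0^kE[g(X_r)1_{\Omega_r(B)}]\,dr.
\]
Since $X_k$ has law $\mu$ and $P(\Omega_k(B))\le0.85a$, the first term on the right is at most $\int_0^{0.85a}(u^\downarrow(r)-s)\,dr$. By H\"older's inequality and $S(B,r)\le a$, the second is at most $ka^{1/3}\|g\|_{3/2}$. Subtracting the first term and using that $u^\downarrow$ is nonincreasing, we obtain
\[
u^\downarrow(0.9a)-u^\downarrow(a)\le20\,a^{-2/3}\log_2(1/a)\,\|g\|_{3/2}.
\]

Let $a_j=\frac12(0.9)^j$ and $m=u^\downarrow(1/2)$. Then
\[
(u^\downarrow(r)-m)_+\le\sum_{j\ge0}1_{\{r<a_j\}}\big(u^\downarrow(a_{j+1})-u^\downarrow(a_j)\big),
\]
and therefore
\[
\|(u-m)_+\|_{4/3}\le20\|g\|_{3/2}\sum_{j\ge0}a_j^{1/12}\log_2(1/a_j)\le C\|g\|_{3/2}.
\]
The same argument applied to $-u$ bounds $(m-u)_+$, because $(-u)^\downarrow(1/2)\le-m$. Finally, $\|u-\mu[u]\|_{4/3}\le2\|u-m\|_{4/3}$.
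\end{proof}

The second estimate is a reverse H\"older inequality for subsolutions. This is the step in which the tail of the potential is matched to the profile.

\begin{lemma}\label{lem:reverse}
Assume $h_w<1$. Let $W\ge0$ be bounded, with $250\,W\in\cC_w$. If $0\le u\in D(A)$ satisfies $-Au\le Wu$ on $\{u>\|u\|_2\}$, then $\|u\|_2\le C\|u\|_1$.
\end{lemma}
\begin{proof}
Normalize so that $\|u\|_2=1$. Fix $s\ge2$ and set
\[
B=\{u>s\},\qquad k=2\log_2s,\qquad t=k/w(k).
\]
Then $\mu(B)\le s^{-2}=2^{-k}$, so $S(B,t)\le s^{-5/2}$ by \req{eq:H}.

On $B$ we have $-(A+W)(u-s)\le sW$. Lemma \ref{lem:max}(a), together with $\int_0^t\cP_r^WW\,dr=\cP_t^W1-1$, gives
\begin{equation}\label{eq:split}
u\le s\,\cP_t^W1+\cP_t^{W,B}u.
\end{equation}

Let $g=250W$ and $\xi=\exp\int_0^tW(X_r)dr$. For $j\ge k$ we have $t\,w(j)\le j$, and hence $\mu(tg>j)\le2^{-j}$. Jensen's inequality in time and the bound $70/250<\frac12\log2$ yield
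\[
E[\xi^{70}]\le\mu[2^{tg/2}]\le2^{k/2}+\frac{\log2}{2}\int_k^\infty2^{-j/2}\,dj\le2s.
\]
It follows that $\mu(\cP_t^W1>s^{1/20})\le2s^{-5/2}$. Next, H\"older's inequality with exponents $70$, $2$ and $35/17$ gives
\[
\mu[\cP_t^{W,B}u]=E[\xi\,u(X_t)1_{\Omega_t(B)}]\le(2s)^{1/70}\,(s^{-5/2})^{17/35}\le2s^{-6/5}.
\]
Hence $\mu(\cP_t^{W,B}u>s^{21/20})\le2s^{-9/4}$. By \req{eq:split},
\[
\mu(u>2s^{21/20})\le4s^{-9/4}\qquad\text{for all }s\ge2.
\]
Thus $\mu(u>r)\le Cr^{-15/7}$ for all $r>0$. Since $15/7>2.1$, this gives $\mu[u^{2.1}]\le C$. The lemma follows from $1=\mu[u^2]\le\mu[u]^{1/11}\mu[u^{2.1}]^{10/11}$.
\end{proof}

\subsection{From the Resolvent to Finite Times}

Resolvent methods for Bernstein inequalities appear in \cite{Zhu}; see also \cite{HuangLi}. The following version requires no spectral information.

\begin{lemma}\label{lem:resolvent}
Let $V$ be bounded with $\mu[V]=0$, and let $a>0$. Suppose that $\mu[Uu]\le a\,\mu[u]$ whenever $\theta>0$, $|U|\le|V|$, $\mu[U]\le0$, and $u\in D(A)$ is a bounded nonnegative solution of
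\begin{equation}\label{eq:res}
(\theta-A)u=\theta+Uu,\qquad\mu[u]\ge1.
\end{equation}
Then $\log Z_{V/2}(T)\le4aT$ for all $T>0$.
\end{lemma}
\begin{proof}
Fix $\theta>a$ and put $G=(\theta+V_--A)^{-1}$. For $0<M\le\infty$, consider the order-preserving map
\[
\Phi_M(u)=G[\theta+V_+(u\wedge M)].
\]
When $M<\infty$, the iterates $\Phi_M^n(0)$ increase to a bounded, positive fixed point $u_M\in D(A)$. It solves the equation in (\ref{eq:res}) with $U=V_+(u_M\wedge M)/u_M-V_-$, and this potential satisfies $|U|\le|V|$ and $U\le V$. Integrating the equation gives $\theta\mu[u_M]=\theta+\mu[Uu_M]$. So $\mu[u_M]\le\theta/(\theta-a)$, by the hypothesis if $\mu[u_M]\ge1$ and trivially otherwise.

Each $\Phi_\infty^n(0)$ is bounded, so it equals $\Phi_M^n(0)$ for large $M$. Expanding $\exp\int_0^tV_+$ in a power series shows that $\Phi_\infty^n(0)$ increases to $\theta\int_0^\infty e^{-\theta t}\cP_t^V1\,dt$. Therefore
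\[
\theta\int_0^\infty e^{-\theta t}(Z_V(t)-1)\,dt\le\frac{a}{\theta-a}.
\]
The integrand is nonnegative by Jensen's inequality.

By convexity and stationarity, $Z_{V/2}(T)\le\frac12(Z_V(t)+Z_V(T-t))$ for $0\le t\le T$. Average over $t$ and choose $\theta=a+1/T$. This gives
\[
Z_{V/2}(T)\le1+\frac1T\int_0^T(Z_V(t)-1)\,dt\le1+aT\,e^{1+aT}\le e^{4aT}.\qedhere
\]
\end{proof}

\section{UQ Bounds From the Confinement Profile}\label{sec:bounds}

All of the constants being compared have the dimension of time, so we may rescale time in the proofs.

\subsection{Bernstein-Type Bounds}

\begin{theorem}\label{thm:main}
For every tail function $w$,
\[
\tfrac17h_w\le\tau_w\le Ch_w.
\]
Moreover, if $h_w<h<\infty$, $f\in\cC_w$ and $T,r>0$, then
\begin{gather}
\log E\Big[e^{\lambda\int_0^T\widehat f(X_t)dt}\Big]\le Ch\lambda^2T\qquad\text{for }|\lambda|\le c/h,\label{eq:mgf}\\
P\Big(\Big|\frac1T\int_0^T\widehat f(X_t)\,dt\Big|\ge r\Big)\le2\exp\Big(-\frac{T\min(r,r^2)}{Ch}\Big).\label{eq:conc}
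\end{gather}
Conversely, if \req{eq:conc} holds for all $f\in\cC_w$ and $T,r>0$ with a number $h'$ in place of $Ch$, then $h_w\le7h'$.
\end{theorem}
\begin{proof}
The lower bound on $\tau_w$ is in Lemma \ref{lem:lower}. For the last assertion, take $f=w(k)1_B$ with $\mu(B)\le2^{-k}$, and $r=w(k)/2$. This gives $S(B,T)\le2e^{-Tw(k)/(4h')}$, so $t_k\le7h'k/w(k)$.

For the upper bounds, rescale time so that $h=1$. Suppose first that $f\in\cC_w$ is bounded. Let $V=\lambda\widehat f$ with $0<|\lambda|\le1/750$, so that $250|V|\in\cC_w$. We check the hypothesis of Lemma \ref{lem:resolvent}. Let $\theta$, $U$ and $u$ be as in that lemma.

On $\{u\ge1\}$ we have $-Au=Uu+\theta(1-u)\le|V|u$. Also $\|u\|_2\ge\mu[u]\ge1$. Lemma \ref{lem:reverse} therefore gives $\|u\|_2\le C\mu[u]$.

Next, $u-1=(\theta-A)^{-1}[Uu]$, and $\theta(\theta-A)^{-1}$ is a contraction in the $L^{3/2}$ norm. Hence
\[
\|Au\|_{3/2}=\|\theta(u-1)-Uu\|_{3/2}\le2\|Uu\|_{3/2}\le2\|V\|_6\|u\|_2\le C|\lambda|\,\mu[u].
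\]
Using $\mu[U]\le0$ and Lemma \ref{lem:linear}, we conclude that
\[
\mu[Uu]\le\mu\big[U(u-\mu[u])\big]\le\|V\|_4\,\|u-\mu[u]\|_{4/3}\le C\lambda^2\mu[u].
\]
Lemma \ref{lem:resolvent} now gives \req{eq:mgf}. Combining this with \req{eq:gibbs},
\[
|\bar\nu_T[\widehat f\,]|\le\inf_{0<\lambda\le c}\{C\lambda+\eta/\lambda\}\le C(\sqrt\eta+\eta).
\]

For unbounded $f\in\cC_w$, the truncations of $f$ and of $|f|$ lie in $\cC_w$. Those of $|f|$ show that $f\in L^1(\bar\nu_T)$. The bias bound then passes to the limit by dominated convergence, and \req{eq:mgf} does so by Fatou's lemma. Finally, \req{eq:conc} is the Chernoff bound for \req{eq:mgf}.
\end{proof}

For $w\equiv1$, the theorem says that the optimal constant in Hoeffding's inequality is comparable to $\sup_kt_k/k$, for every Markov process. In particular, up to a universal factor, it is at most the constant given by any other criterion.

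\subsection{Entropy Bounds and Hypercontractivity}

Let $Q_t=t^{-1}\int_t^{2t}\cP_r\,dr$ and $\thyp=\inf\{t>0:\|Q_t\|_{L^2\to L^4}\le1\}$. The time average cannot be omitted. For uniform rotation of a circle, $\beta_*$ is finite by the theorem below, but no $\cP_t$ is hypercontractive.

\begin{theorem}\label{thm:entropy}
For every Markov process,
\[
\beta_*\asymp\thyp\asymp\tht.
\]
All three are comparable to $\tau_w$ for $w(k)=k$. Moreover, $\|Q_t\|_{L^2\to L^4}\le1$ for every $t>C\tht$.
\end{theorem}

For a finite irreducible reversible chain, $\beta_*$ is the best constant in the $\log$-Sobolev inequality $\operatorname{Ent}_\mu(g^2)\le-\beta\,\mu[g\,Ag]$; see \cite{Wu,BRB}. In that case the relation $\beta_*\asymp\thyp$ is a form of Gross's theorem \cite{Gross}.

It is classical that hypercontractivity implies entropy inequalities \cite{DS}; see also \cite{Salez}. We need the following finite-time version.

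\begin{lemma}\label{lem:hyp}
Let $F$ be a probability measure on $[0,\ell]$, and suppose that $Q=\int\cP_r\,F(dr)$ satisfies $\|Q\|_{L^2\to L^4}\le1$. Then $\beta_*\le6\ell$.
\end{lemma}
\begin{proof}
Fix an alternative. Let $R_s$ be the relative entropy of $\widetilde P$ with respect to $P$ on $\mathcal F_s$. It is nondecreasing in $s$, and $R(\nu_s\|\mu)\le R_T$. For $0<L\le T$, put $H(L)=L\,R(\bar\nu_L\|\mu)$. By convexity, $H(L)\le LR_T$.

Let $g$ be bounded and $s+r\le T$. Let $\rho_s$ be the density of $\widetilde P$ with respect to $P$ on $\mathcal F_s$. By the Markov property of $P$,
\[
\rho_s\,e^{g(X_{s+r})}/(\cP_re^g)(X_s)
\]
is a probability density on $\mathcal F_{s+r}$. The relative entropy of $\widetilde P$ with respect to the resulting measure is nonnegative, which means that
\[
\nu_{s+r}[g]\le\nu_s[\log\cP_re^g]+R_{s+r}-R_s.
\]

Suppose $L+\ell\le T$, and put $\pi=L^{-1}\int_0^L\!\int\nu_{s+r}\,F(dr)\,ds$. Average the last inequality, using concavity of the logarithm and $\int_0^L(R_{s+r}-R_s)ds\le\ell R_T$. The Gibbs principle and $\|Qe^g\|_4\le\|e^g\|_2$ then give
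\[
\pi[g]\le\bar\nu_L[\log Qe^g]+\frac{\ell R_T}{L}
\le\frac14R(\bar\nu_L\|\mu)+\frac12\log\mu[e^{2g}]+\frac{\ell R_T}{L}.
\]
Optimizing over $g$, we get $L\,R(\pi\|\mu)\le\frac12H(L)+2\ell R_T$.

The weight $1_{[0,L]}*F$ is at most $1$ and is supported in $[0,L+\ell]$. Hence $(L+\ell)\bar\nu_{L+\ell}=L\pi+\ell\pi'$, where $\pi'$ is a mixture of the measures $\nu_s$. By convexity,
\[
H(L+\ell)\le\tfrac12H(L)+3\ell R_T.
\]
Since $H(L)\le\ell R_T$ for $L\le\ell$, induction gives $H(T)\le6\ell R_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Lemmas \ref{lem:lower} and \ref{lem:hyp} give $\tht\le\frac54\beta_*$ and $\beta_*\le12\thyp$. Theorem \ref{thm:main} gives $\tau_w\asymp\tht$ for $w(k)=k$. It remains to show that if $\tht<1$, then $\|Q_t\|_{L^2\to L^4}\le1$ for all $t\ge C$.

By Theorem \ref{thm:main} and \req{eq:surv} with $w(k)=k$, for $t\ge C$ we have
\begin{equation}\label{eq:24}
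S(B,t)\le\mu(B)^{24}\qquad\text{whenever }\mu(B)\le1/2.
\end{equation}
Let $f\ge0$ be bounded with $\|f\|_{3/2}=1$, and put
\[
g=\frac1t\int_0^t\cP_rf\,dr,\qquad\phi=\frac1t\int_0^{2t}\cP_rf\,dr.
\]
Then $Q_tf=\cP_tg$, and $\cP_rg\le\phi$ for $r\le t$. For $s\ge4$, the set $B=\{\phi>s\}$ has measure at most $(2/s)^{3/2}\le1/2$. Lemma \ref{lem:max}(b) gives $Q_tf\le s+\cP_t^Bg$. By H\"older's inequality and \req{eq:24},
\[
\mu(Q_tf>2s)\le s^{-1}\mu[\cP_t^Bg]\le s^{-1}S(B,t)^{1/3}\le s^{-1}(2/s)^{12}.
\]
By positivity and density, it follows that $\|Q_tf\|_{10}\le C\|f\|_{3/2}$ for all $f$.

Now let $f\in L^2(\mu)$ and $q=Q_t\widehat f$. Since $Aq=(\cP_{2t}\widehat f-\cP_t\widehat f\,)/t$ and $\mu[q]=0$, Lemma \ref{lem:linear} gives $\|q\|_{4/3}\le Ct^{-1}\|\widehat f\|_{3/2}$. Thus
\[
\|q\|_4\le\|q\|_{4/3}^{3/13}\|q\|_{10}^{10/13}\le Ct^{-3/13}\|\widehat f\|_2\le\tfrac12\|\widehat f\|_2
\]
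once $t$ exceeds a universal constant. The last step is standard (compare \cite{Wang}). With $m=\mu[f]$, the inequality $4mq^3\le2m^2q^2+2q^4$ gives
\[
\|Q_tf\|_4^4=\mu[(m+q)^4]\le m^4+8m^2\|q\|_4^2+3\|q\|_4^4\le(m^2+4\|q\|_4^2)^2\le\|f\|_2^4.\qedhere
\]
\end{proof}

\subsection{Steady States}

One might hope for much better constants in the limit $T\to\infty$. We now show that this can happen only when the finite-time constant is already of the order of $\thit$.

\begin{definition}
Let $\tau_w^\infty$ be the infimum of all $\tau>0$ such that
\[
\limsup_n\big|\bar\nu^{(n)}_{T_n}[\widehat f\,]\big|\le\sqrt{\tau\eta}+\tau\eta
\]
for every bounded $f\in\cC_w$ and every sequence of alternatives with $T_n\to\infty$ and $\eta_n\to\eta<\infty$. Put $\Lambda(V)=\limsup_{T\to\infty}T^{-1}\log Z_V(T)$. Let $\beta^\infty$ be the infimum of all $\beta>0$ such that $\Lambda(V)\le\beta^{-1}\log\mu[e^{\beta V}]$ for all bounded $V$.
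\end{definition}

For a finite irreducible chain, $\beta^\infty$ is the best constant in $R(\nu\|\mu)\le\beta I(\nu)$, where $I$ is the Donsker-Varadhan functional.

\begin{theorem}\label{thm:steady}
For every Markov process and every tail function $w$,
\[
\tau_w\asymp\tau_w^\infty+\thit,\qquad\beta_*\asymp\beta^\infty+\thit.
\]
\end{theorem}
\begin{proof}
Clearly $\tau_w^\infty\le\tau_w$, and $\thit\le8\tau_w$ by Lemma \ref{lem:lower}. For the converse, assume $\tau_w^\infty<1$ and $\thit<1$. By Theorem \ref{thm:main}, it suffices to show that $t_k\le Ck/w(k)$.

Since $\thit<1$, we have $S(B,t)\le1/t$ whenever $\mu(B)\le1/2$. This settles $k\le8$. Fix $k\ge8$ and a set $B$ with $\mu(B)\le2^{-k}$.

\emph{Step 1: a bound on $\Lambda$.} Apply the definition of $\tau_w^\infty$ to the alternatives that give equality in \req{eq:gibbs}. Their rates $\eta$ are bounded, so we may pass to convergent subsequences. For bounded $f\in\cC_w$ and $0\le\lambda\le1/2$, we obtain
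\[
\Lambda(\lambda f)\le\lambda\mu[f]+\sup_{\eta\ge0}\{\lambda\sqrt\eta-\eta/2\}=\lambda\mu[f]+\lambda^2/2.
\]
Set $\theta=1/100$ and $V_D=2\theta\,(w(k)1_B+1_D)$. If $\mu(D)\le1/32$, then $\mu[V_D]\le\theta/8$. If also $0\le g\le1$, then $(V_D+\theta g)/(5\theta)\in\cC_w$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda(V_D+\theta g)\le\theta\big(\tfrac14+\mu[g]\big).
\end{equation}

\emph{Step 2: a self-consistent choice of $D$.} Let $G=(\theta-A)^{-1}$ and define
\[
u_0=1,\qquad D_j=\{u_j>300\},\qquad u_{j+1}=1+G[V_{D_j}u_j].
\]
Each $u_j$ is bounded, and both $u_j$ and $D_j$ increase with $j$. We claim that $\mu(D_j)\le1/32$ for all $j$. This holds for $j=0$. Suppose it holds for $j$, and write $u=u_{j+1}$. Then
\[
(A+U)u=\theta u,\qquad0\le U=\frac{\theta+V_{D_j}u_j}{u}\le V_{D_j}+\frac\theta u.
\]
So $\cP_t^Uu=e^{\theta t}u$. Since $u$ is bounded and $u\ge1$, this implies $\Lambda(U)\ge\theta$. By \req{eq:Lambda}, $\mu[1/u]\ge3/4$. Therefore $B'=\{u>2\}$ has measure at most $1/2$.

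Because $U\ge0$, we have $\cP_ru\le e^{\theta r}u\le2e$ outside $B'$ for $r\le100$. Lemma \ref{lem:max}(b) then gives $E[u(X_{100})1_{\Omega_{100}(B')^c}]\le2e$. Consequently
\[
\mu(D_{j+1})\le S(B',100)+\frac{2e}{300}\le\frac1{100}+\frac{2e}{300}<\frac1{32},
\]
which proves the claim.

\emph{Step 3: conclusion.} Let $u=\lim_ju_j$ and $D=\bigcup_jD_j=\{u>300\}$. By \req{eq:Lambda}, $\Lambda(V_D)<\theta$. Hence
\[
\bar u=\theta\int_0^\infty e^{-\theta t}\cP_t^{V_D}1\,dt=\sum_{n\ge0}(GV_D)^n1
\]
is integrable. It is the minimal nonnegative solution of $v=1+G[V_Dv]$. By induction $u_j\le\bar u$, and by monotone convergence $u$ solves the same equation. So $u=\bar u$.

Integrating the equation gives $\theta\mu[u]=\theta+\mu[V_Du]\ge2\theta\mu[u1_D]$. Thus $\mu[u1_D]\le\mu[u1_{D^c}]\le300$, and so $\mu[u]\le600$. Since $Z_{V_D}$ is nondecreasing,
\[
600\ge\mu[\bar u]\ge e^{-\theta t}Z_{V_D}(t)\ge e^{\theta w(k)t}S(B,t)\qquad\text{for all }t>0.
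\]
This gives $t_k\le Ck/w(k)$ and proves the first relation.

For the second, take $w(k)=k$. The equality case of \req{eq:gibbs} and the Gibbs principle give $\beta^\infty\le\beta_*$. If $\beta>\beta^\infty$ and $f\in\cC_w$ is bounded, then $\Lambda(\lambda\widehat f\,)\le C\beta\lambda^2$ for $|\lambda|\le c/\beta$. By \req{eq:gibbs}, this implies $\tau_w^\infty\le C\beta^\infty$. Now combine the first relation with Theorem \ref{thm:entropy}.
\end{proof}

\begin{remark}
The term $\thit$ cannot be dropped. For uniform rotation of a circle, $\tau_w^\infty=\beta^\infty=0$, while $\thit$ is of the order of the period. Theorem \ref{thm:steady} does not determine the steady-state constants when they are much smaller than $\thit$.
\end{remark}

\subsection{Example: Strong Mixing}

\begin{corollary}\label{cor:mixing}
Suppose that, for some $\tau>0$,
\[
P(X_0\in B,\ X_t\in B)\le\mu(B)^2+e^{-t/\tau}\qquad\text{for all }B\text{ and }t>0.
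\]
This holds in particular if the strong mixing coefficients are at most $e^{-t/\tau}$. Then, for $|f|\le1$, all $r,T>0$ and all alternatives,
\[
P\Big(\Big|\frac1T\int_0^T\widehat f(X_t)dt\Big|\ge r\Big)\le2e^{-cTr^2/\tau},\qquad
|\bar\nu_T[f]-\mu[f]|\le C\sqrt{\tau\eta}.
\]
\end{corollary}
\begin{proof}
By Fubini's theorem and stationarity, $S(B,t')\le P(X_0\in B,X_t\in B)$ for $t'>t$. Since $4^{-k}+e^{-2k}\le2^{-5k/4}$ for $k\ge1$, we get $t_k\le2k\tau$. Apply Theorem \ref{thm:main} with $w\equiv1$, noting that both the deviation and the bias are at most $2$.
\end{proof}

For general geometrically strongly mixing sequences, the inequality of \cite{MPR} loses a factor $\log n\log\log n$. The sub-Gaussian bounds of \cite{DG,HLMV} apply to more general path functionals, but they require irreducibility, and their constants depend on drift or return-time data. The constant in Corollary \ref{cor:mixing} depends only on the mixing rate.

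\subsection{Example: Kinetic Langevin Dynamics}

Let $X=(Y,V)$ solve
\[
dY=V\,dt,\qquad dV=-(\nabla\Psi(Y)+\gamma V)\,dt+\sqrt{2\gamma}\,dW
\]
on $\mathbb R^{2d}$, where $W$ is a Brownian motion. Assume that $\Psi$ is smooth and convex, with $|\nabla^2\Psi|\le K(1+|\nabla\Psi|)$ for some $K$. Let $\rho>0$ be the best constant in the inequality $\operatorname{Ent}(g^2)\le(2/\rho)\int|\nabla g|^2$ for the probability measure proportional to $e^{-\Psi}dy$. We claim that
\begin{equation}\label{eq:langevin}
\beta_*\ge c\rho^{-1/2}\ \text{ for every }\gamma>0,\qquad\beta_*\le C\rho^{-1/2}\ \text{ for }\gamma=\sqrt\rho.
\end{equation}

Under these hypotheses and with $\gamma=\sqrt\rho$, Li and Lu \cite{LiLu} prove that $\|\cP_t\|_{L^2\to L^4}\le1$ for $t\ge C\rho^{-1/2}$. The upper bound follows from Lemma \ref{lem:hyp}.

For the lower bound, take $\beta>\beta_*$ and $t=5\beta$. Let $\phi(y)$ be smooth and $1$-Lipschitz with median $m$, and put $p(r)=\mu(\phi>m+r)$. The variable $\Delta=\int_0^t|V_s\cdot\nabla\phi(Y_s)|ds$ satisfies $E[e^{\Delta^2/(4t^2)}]\le\sqrt2$, by Jensen's inequality and the fact that $V_s$ is a standard Gaussian independent of $Y_s$. If $\phi(Y_0)>m+2r$ and $\Delta\le r$, then the path stays in $\{\phi>m+r\}$. Lemma \ref{lem:lower} therefore gives
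\[
p(2r)\le p(r)^5+\sqrt2\,e^{-r^2/(100\beta^2)}.
\]
By induction, $p(20\beta\,2^j)\le2^{-4^j}$ for $j\ge0$. Hence $p(r)\le Ce^{-cr^2/\beta^2}$. For a log-concave measure, this concentration bound implies $\rho\ge c/\beta^2$ by a theorem of Milman \cite{Milman}. This proves (\ref{eq:langevin}).

\subsection{Example: Spectral Criteria Are Not Enough}\label{ex:corridor}

Consider the process on $[0,\infty)$ that waits at $0$ for an exponential time of mean one, jumps to an independent random position $\zeta>0$, and then moves back to $0$ at unit speed. Assume $E[\zeta]<1$. The invariant measure is proportional to $\delta_0+P(\zeta>x)dx$, so every set with $\mu(B)\le1/2$ omits $0$. For such sets, and for $r>0$,
\[
S(B,t)\le\mu([t,\infty)),\qquad S((r,\infty),t)=\mu([r+t,\infty)).
\]

First let $P(\zeta>x)=e^{-x^p}$ with $p>1$. Then $S(B,t)$ decays faster than any exponential, so every set of measure at most $1/2$ has infinite Dirichlet eigenvalue. For a reversible process this would imply all of the bounds above. Here, however, $t_k$ grows like $k^{1/p}$. By Theorems \ref{thm:main}--\ref{thm:steady}, $\beta_*=\beta^\infty=\infty$, and each of $\tau_w$ and $\tau_w^\infty$ is finite exactly when $w(k)=O(k^{1-1/p})$.

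Next let $P(\zeta=2^j)=e^{-2^j}$ for $j\ge1$, with $\zeta=1/2$ otherwise. Then $t_k\le Ck$, so Hoeffding's inequality holds. But $B_j=(2^{j-1},2^j)$ satisfies $S(B_j,t)/\mu(B_j)\to1$ for each fixed $t$. Hence there is no bound of the form $\operatorname{Var}[\int_0^tf(X_s)ds]\le Kt\operatorname{Var}_\mu[f]$, and the singular value gap is zero \cite{Xu}. That geometric ergodicity need not imply an $L^2$ gap is known from \cite{KM12}.

\section{Confinement and UQ for Discrete-Time Markov Processes}\label{sec:discrete}

In \cite{BRB}, a chain with kernel $p$ is treated through the jump process with generator $p-I$. That generator is bounded, so it never satisfies a $\log$-Sobolev inequality when $\mu$ has no atoms. Since our theorems allow deterministic motion, we can use an embedding that loses nothing.

Let $(Y_n)$ be a stationary Markov chain on $\mathcal X$ with kernel $p$ and invariant measure $\mu$. Put $S(B,n)=P(Y_0,\dots,Y_{n-1}\in B)$, and let $t_k$ be the least integer $n\ge1$ satisfying the condition in \req{eq:profile}. Define $h_w$, $\tht$, $\tau_w$ and $\beta_*$ as before, using alternatives for $(Y_0,\dots,Y_{n-1})$ and averages over $0\le i<n$.

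\begin{theorem}
For every stationary Markov chain, $\tau_w\asymp h_w$ whenever $\tau_w\ge1$, and in general $\tau_w+1\asymp h_w$. Likewise $\beta_*+1\asymp\tht$. The bounds (\ref{eq:mgf}) and (\ref{eq:conc}) hold with sums in place of integrals, and Corollary \ref{cor:mixing} holds with $\tau+1$ in place of $\tau$.
\end{theorem}
\begin{proof}
The proof of Lemma \ref{lem:lower} is unchanged. After rounding up to an integer, it gives $h_w\le7\tau_w+1$ and $\tht\le\frac54\beta_*+1$. Note also that $h_w\ge1$.

For the upper bounds, let $\sigma$ be uniform on $[0,1)$ and independent of the chain. Then
\[
X_t=(Y_{\lfloor t+\sigma\rfloor},\ t+\sigma\bmod1)
\]
is a stationary c\`adl\`ag Markov process on $\mathcal X\times\mathbb R/\mathbb Z$. Let $B'$ be a subset of this space with sections $B'_s\subset\mathcal X$. If $X$ stays in $B'$ during $[0,n]$, then for a.e.\ phase $s$ the $n$ consecutive values of the chain seen at that phase lie in $B'_s$. By Fubini's theorem, the confinement probability of $B'$ is at most $S(B'_s,n)$ for a.e.\ $s$. For a set of $s$ of positive measure, $\mu(B'_s)$ is at most the measure of $B'$. Hence the profile of $X$ is at most that of $Y$.

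For $f\in\cC_w$, viewed also as a function of the first coordinate of $X$,
\[
\sum_{i=0}^{n-1}\widehat f(Y_i)=\int_0^n\widehat f(X_t)\,dt+\sigma\widehat f(Y_0)-\sigma\widehat f(Y_n).
\]
Apply H\"older's inequality to the three terms. Use \req{eq:mgf} for the first, and the bound $\log\mu[e^{\lambda\widehat f}]\le C\lambda^2$ for the other two. Since $h_wn\ge1$, this proves \req{eq:mgf} for sums. The bounds (\ref{eq:conc}) and $\tau_w\le Ch_w$ follow as before. Under the mixing hypothesis we have $t_k\le2k\tau+2$, which gives the corollary.

Finally, suppose $\tht<\infty$. By Theorem \ref{thm:entropy}, the operator $Q_t$ of $X$ is a contraction from $L^2$ to $L^4$ for some integer $t\le C\tht$. Apply it to functions of the first coordinate and average over the phase. By Jensen's inequality, $\|\sum_jF(j)p^j\|_{L^2\to L^4}\le1$ for a probability measure $F$ on $\{t,\dots,2t\}$. The proof of Lemma \ref{lem:hyp}, with sums in place of integrals, then gives $\beta_*\le12t$.
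\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BRB} J.~Birrell and L.~Rey-Bellet. Uncertainty quantification for Markov processes via variational principles and functional inequalities. \emph{SIAM/ASA J. Uncertain. Quantif.} 8 (2020).

\bibitem{BRB2} J.~Birrell and L.~Rey-Bellet. Concentration inequalities and UQ bounds for hypocoercive MCMC samplers. arXiv:1907.11973.

\bibitem{Chatterjee} S.~Chatterjee. Spectral gap of nonreversible Markov chains. arXiv:2310.10876.

\bibitem{DG} J.~Dedecker and S.~Gou\"ezel. Subgaussian concentration inequalities for geometrically ergodic Markov chains. \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{DS} J.-D.~Deuschel and D.~W.~Stroock. \emph{Large Deviations}. Academic Press, 1989.

\bibitem{DE} P.~Dupuis and R.~S.~Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem{DKPP} P.~Dupuis, M.~A.~Katsoulakis, Y.~Pantazis and P.~Plech\'a\v c. Path-space information bounds for uncertainty quantification and sensitivity analysis of stochastic dynamics. \emph{SIAM/ASA J. Uncertain. Quantif.} 4 (2016).

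\bibitem{GMT} S.~Goel, R.~Montenegro and P.~Tetali. Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.} 11 (2006).

\bibitem{Gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975).

\bibitem{GLWY} A.~Guillin, C.~L\'eonard, L.~Wu and N.~Yao. Transportation-information inequalities for Markov processes. \emph{Probab. Theory Related Fields} 144 (2009).

\bibitem{HLMV} A.~Havet, M.~Lerasle, E.~Moulines and E.~Vernet. A quantitative McDiarmid's inequality for geometrically ergodic Markov chains. arXiv:1907.02809.

\bibitem{Hermon} J.~Hermon. Relaxation times are stationary hitting times of large sets. arXiv:2304.05878.

\bibitem{HP} J.~Hermon and Y.~Peres. A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities. \emph{Probab. Theory Related Fields} 170 (2018); arXiv:1609.07557.

\bibitem{HuangLi} D.~Huang and X.~Li. Bernstein-type inequalities for Markov chains and Markov processes: a simple and robust proof. arXiv:2408.04930.

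\bibitem{KM05} I.~Kontoyiannis and S.~P.~Meyn. Large deviations asymptotics and the spectral theory of multiplicatively regular Markov processes. \emph{Electron. J. Probab.} 10 (2005).

\bibitem{KM12} I.~Kontoyiannis and S.~P.~Meyn. Geometric ergodicity and the spectral gap of non-reversible Markov chains. \emph{Probab. Theory Related Fields} 154 (2012).

\bibitem{LiLu} B.~Li and J.~Lu. Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics. arXiv:2605.25083.

\bibitem{MPR} F.~Merlev\`ede, M.~Peligrad and E.~Rio. Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}, IMS, 2009.

\bibitem{Milman} E.~Milman. Isoperimetric and concentration inequalities: equivalence under curvature lower bound. \emph{Duke Math. J.} 154 (2010).

\bibitem{Paulin} D.~Paulin. Concentration inequalities for Markov chains by Marton couplings and spectral methods. \emph{Electron. J. Probab.} 20 (2015).

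\bibitem{Salez} J.~Salez. Hyper-contractivity and entropy decay in discrete time. arXiv:2602.17305.

\bibitem{Talenti} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa} 3 (1976).

\bibitem{Wang} F.-Y.~Wang. Hypercontractivity and applications for stochastic Hamiltonian systems. \emph{J. Funct. Anal.} 272 (2017).

\bibitem{Wu} L.~Wu. A deviation inequality for non-reversible Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000).

\bibitem{Xu} R.~Xu. Singular-value gap of nonreversible Markov processes. arXiv:2606.01683.

\bibitem{Zhu} J.-X.~Zhu. Bernstein-type inequalities for Markov processes via resolvent estimates. arXiv:2611.21444.

\end{thebibliography}

\end{document}
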